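\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal T}
\newcommand{\SSets}{\mathcal{SS}ets}
\newcommand{\Diag}{\mathcal{SS}ets^{\mathcal T}}
\newcommand{\LDiag}{\mathcal{LSS}ets^{\mathcal T}}
\newcommand{\Alg}{\mathcal Alg^{\mathcal T}}
\newcommand{\Kan}{\mathcal Kan^{\mathcal T}}
\newcommand{\Fill}{\mathcal Fill^{\mathcal T}}
\newcommand{\au}{{\underline\alpha}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Ho}{Ho}
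\DeclareMathOperator*{\colim}{colim}

\title{Rigidification of algebras over infinitary theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the rigidification theorem of Badzioch and Bergner to
multi-sorted simplicial theories with operations of arbitrary infinite
arity, with no Mal'cev hypothesis. For every such theory, strict algebras
and homotopy algebras have the same homotopy theory, and the comparison is
given by a Quillen equivalence once strict algebras are equipped with
chosen horn fillers. We give a necessary and sufficient condition for
Quillen's model structure to exist on the strict algebras themselves.
Finally, we construct a theory of countable arity for which no model
structure on the strict algebras makes the comparison a Quillen
equivalence.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic theory is a category $\T$ with products, and an algebra over
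it is a functor out of $\T$ which preserves them. For functors with values
in simplicial sets, products can be preserved up to isomorphism or only up
to weak equivalence. These two conditions define \emph{strict} and
\emph{homotopy} $\T$--algebras. Strict algebras form a full subcategory
$\Alg$ of the category $\Diag$ of all diagrams, and homotopy algebras are
described by a localized model structure $\LDiag$ on $\Diag$. The following
comparison is due to Badzioch for theories with one sort and to Bergner in
general.

\begin{theorem}[Badzioch \cite{bad}, Bergner {\cite[5.1]{berg}}]\label{old}
Let $\T$ be a multi-sorted theory with finitary operations. Give $\Alg$ the
model structure whose weak equivalences and fibrations are detected on each
sort. Then the inclusion $J\colon\Alg\to\LDiag$ is the right adjoint of a
Quillen equivalence.
\end{theorem}

Many algebraic structures need operations with infinitely many inputs.
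Examples are lattices with countable joins, sets with countable convex
combinations, derived complete modules, and compact Hausdorff spaces. The
proof of Theorem~\ref{old} does not apply to them, because infinite
products of simplicial sets do not preserve weak equivalences. For
instance, let $H$ be the half-line $0\to1\to2\to\cdots$, regarded as a
one-dimensional simplicial set. It is weakly contractible, but the vertices
\begin{equation}\label{xy}
 x=(0,0,0,\dots)\qquad\text{and}\qquad y=(0,1,2,\dots)
\end{equation}
lie in different components of $H^\omega$, since an edge changes each
coordinate by at most $1$.

Earlier extensions of Theorem~\ref{old} avoid this problem by a hypothesis.
Lurie's version \cite[5.5.9.2]{htt} concerns finite products. Rosick\'y
\cite{ros} treats enriched theories and certain weighted limits, assuming a
fibrant replacement functor which preserves the limits in question.
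Balderrama \cite{bal} proves the infinitary comparison for discrete
\emph{Mal'cev} theories, namely those whose simplicial algebras are all Kan
complexes. The finitary and the Mal'cev cases are the two in which Quillen
\cite[II.4]{quillen} constructs a model structure on simplicial algebras.
Recently Balderrama and Pstr\k{a}gowski \cite{bp} have studied the models
of general infinitary theories, and have shown that in the Mal'cev case
they are obtained from the theory by freely adjoining geometric
realizations.

Our first result removes both hypotheses. Let $\kappa$ be any infinite
regular cardinal; a $\kappa$--ary theory is a simplicial category with
products of size less than $\kappa$ (Definition~\ref{theory}). Write $\Kan$
for the category of strict algebras whose sorts are Kan complexes, and
$\Fill$ for the category of strict algebras with a chosen filler for every
horn in every sort. The fillers are not required to be compatible with the
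operations. We call the weak equivalences of $\LDiag$ \emph{local
equivalences}.

\begin{theorem}\label{main}
Let $\T$ be a multi-sorted $\kappa$--ary theory.
\begin{enumerate}
\item Every homotopy $\T$--algebra is objectwise weakly equivalent to an
object of $\Kan$.
\item The inclusions $\Kan\to\Alg\to\Diag$ induce equivalences of
$\infty$--categories after inverting the local equivalences. In $\Kan$
these are the maps which are weak equivalences on each sort.
\item The category $\Fill$ has a combinatorial model structure with weak
equivalences and fibrations detected on each sort, and the forgetful
functor $\Fill\to\LDiag$ is the right adjoint of a Quillen equivalence.
\end{enumerate}
\end{theorem}

Up to equivalence, every small $\infty$--category with products of size
less than $\kappa$ is such a theory (Example~\ref{infty}). In
Theorem~\ref{unbounded} we also treat theories with no bound on their
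arities, such as that of compact Hausdorff spaces.

One would like to dispense with the fillers and have Theorem~\ref{old} as
it stands. We determine exactly when this is possible. Let $F$ be the free
algebra functor, defined on families of simplicial sets indexed by the
sorts, and let $U$ be its right adjoint.

\begin{theorem}\label{criterion}
For a multi-sorted $\kappa$--ary theory $\T$, the following are equivalent.
\begin{enumerate}
\item There is a model structure on $\Alg$ whose weak equivalences and
fibrations are detected on each sort.
\item For every strict algebra $A$, the functor $L\mapsto U(A\amalg FL)$
preserves weak equivalences.
\end{enumerate}
If $\T$ is discrete, it suffices to check \textup{(2)} for discrete $A$.
When these conditions hold, the weak equivalences in \textup{(1)} are the
local equivalences, and $J$ is the right adjoint of a Quillen equivalence.
\end{theorem}

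When the condition fails, one might still hope to recover
Theorem~\ref{old} by choosing a different model structure on $\Alg$. In
general this cannot be done, already for countable arity.

\begin{theorem}\label{counter}
There is a discrete $\omega_1$--ary theory $\T$ with five sorts such that
\begin{enumerate}
\item no model structure on $\Alg$ has the local equivalences as its weak
equivalences, and
\item no model structure on $\Alg$ makes $J\colon\Alg\to\LDiag$ the right
adjoint of a Quillen equivalence.
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work. The strategy of showing that
the unit of the adjunction is a local equivalence on cofibrant diagrams is
Badzioch's \cite[6.5]{bad}. Arguing one simplicial degree at a time over a
simplicial theory follows Rezk \cite{rezk}. Chosen fillers, and the
constructions in Lemma~\ref{E} and Proposition~\ref{fillmodel}, are adapted
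from Nikolaus \cite{nik}; see also Bourke \cite{bourke} and Bourke and Henry
\cite{bh}. The closest precedent for Theorem~\ref{main}(1) is the
construction in \cite{bp} of free resolutions of models by hypercoverings,
which needs no Mal'cev hypothesis and gives another route to that statement
for discrete theories. To our knowledge, the comparison of homotopy
theories in this generality and Theorems \ref{criterion} and~\ref{counter}
are new.

We begin by defining infinitary theories and their algebras, and then set
up the model structures. In Section~\ref{s:rigid} we prove
Theorem~\ref{main}. The last two sections prove Theorems \ref{criterion}
and~\ref{counter}.

\section{Infinitary algebraic theories}

Fix an infinite regular cardinal $\kappa$ and a set $S$ of sorts. A
\emph{family of sorts} is a family $\au=(\alpha_i)_{i\in I}$ in $S$ indexed
by an ordinal $I<\kappa$, possibly empty. We identify a sort with the
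corresponding one-element family.

\begin{definition}\label{theory}
An \emph{$S$--sorted $\kappa$--ary theory} is a simplicially enriched
category $\T$ with one object $T_\au$ for each family of sorts, together
with projections $T_\au\to T_{\alpha_i}$ which induce isomorphisms
\[ \T(-,T_\au)\cong\prod_{i\in I}\T(-,T_{\alpha_i}). \]
The projection of a one-element family is the identity. The theory is
\emph{discrete} if it is an ordinary category.
\end{definition}

By a \emph{diagram} we mean a simplicial functor $\T\to\SSets$.

\begin{definition}
A diagram $X$ is a \emph{strict algebra} if every map
$X(T_\au)\to\prod_iX(T_{\alpha_i})$ is an isomorphism. It is a
\emph{homotopy algebra} if every map
$X(T_\au)\to\prod_i\Ex^\infty X(T_{\alpha_i})$ is a weak equivalence.
\end{definition}

The functor $\Ex^\infty$ makes the second product a homotopy product. It
can be omitted when $\kappa=\omega$, so that for discrete theories we
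recover the definitions of \cite{berg}. From now on ``algebra'' means
strict algebra. A map of algebras is a \emph{sortwise} weak equivalence,
fibration, or acyclic fibration if it is one at each $T_\alpha$ with
$\alpha\in S$. An algebra $A$ is \emph{Kan} if each $A(T_\alpha)$ is a Kan
complex.

Arbitrary products preserve fibrations, acyclic fibrations, and weak
equivalences between Kan complexes. Hence sortwise fibrations, sortwise
acyclic fibrations, and sortwise weak equivalences between Kan algebras
have the same property at every object of $\T$. Also, a Kan algebra is a
homotopy algebra. A general strict algebra need not be.

\begin{example}\label{variety}
A set of equations in a set of $S$--sorted operations, each with fewer than
$\kappa$ inputs, defines a variety of algebras in which sorts may be empty.
The opposite of the category of free algebras on families of sorts is a
discrete theory. Its strict algebras are the simplicial objects in the
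variety.
\end{example}

\begin{example}\label{infty}
Let $\mathcal C$ be a small $\infty$--category with products of size less
than $\kappa$, and let $S$ be its set of objects. Present the presheaves on
$\mathcal C$ by an injective model category of simplicial presheaves
\cite[4.2.4.4]{htt}, in which every object is cofibrant. Choose a fibrant
model $T_\alpha$ for each representable presheaf, and put
$T_\au=\prod_iT_{\alpha_i}$. These objects, with their mapping spaces, form
a theory $\T$. The Yoneda embedding is fully faithful and preserves
products, so the coherent nerve of $\T$ is equivalent to $\mathcal C$.
Homotopy $\T$--algebras model the functors from $\mathcal C$ to spaces which
preserve products of size less than $\kappa$.
\end{example}

Write $D_\au=\T(T_\au,-)$. The projections induce maps of diagrams
\[ p_\au\colon\coprod_{i\in I}D_{\alpha_i}\longrightarrow D_\au . \]
The algebras are the diagrams orthogonal to all the maps
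$\Delta[n]\times p_\au$. Thus $\Alg$ is locally presentable, and the
inclusion $J$ has a left adjoint $K$ \cite[Chapter 1]{ar}. The functor $K$
inverts $L\times p_\au$ for every simplicial set $L$. Limits, cotensors and
$\kappa$--filtered colimits of algebras are computed objectwise. We put
$\Map(A,B)_n=\Hom(A,B^{\Delta[n]})$.

Evaluation at the sorts, $\Diag\to\SSets^S$, has the left adjoint
\[ G(L)=\coprod_{\alpha\in S}L_\alpha\times D_\alpha . \]
Its restriction $U\colon\Alg\to\SSets^S$ has the left adjoint $F=KG$.

The $m$--simplices of the mapping spaces of $\T$ form a discrete theory
$\T_m$. An algebra $A$ amounts to a set-valued $\T_m$--algebra $A_m$ for
each $m$, together with compatible homomorphisms $A_m\to\theta^*A_n$ for
$\theta\colon[n]\to[m]$. Here $\theta^*$ is restriction along
$\T_m\to\T_n$, which does not change underlying sets. Free algebras and
colimits formed separately in each degree acquire such homomorphisms from
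their universal properties, and then have the required universal property
in $\Alg$. So \emph{colimits of algebras are computed degreewise}, and
\[ (FL)_m=F_m(L_m), \]
where $F_m$ is the free $\T_m$--algebra functor.

\begin{definition}
A \emph{relative cell complex} is the transfinite composite of a chain of
algebras $A=A^0\to A^1\to\cdots$, continuous at limit ordinals, in which
$A^{i+1}=A^i\amalg_{FL}FL'$ for some monomorphism $L\to L'$ in $\SSets^S$.
It is \emph{anodyne} if each of these monomorphisms is a weak equivalence.
An algebra $C$ is \emph{cellular} if the map from the initial algebra to
$C$ is a relative cell complex.
\end{definition}

By the small object argument, a map of algebras factors functorially as a
relative cell complex followed by a sortwise acyclic fibration, and also as
an anodyne relative cell complex followed by a sortwise fibration. In
degree $m$, attaching $L\to L'$ takes the coproduct with
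$F_m(L'_m\setminus L_m)$. Hence in any relative cell complex
\begin{equation}\label{degfree}
 A^i_m=A_m\amalg F_m(N^i_m)
\end{equation}
for an increasing continuous chain of $S$--indexed sets $N^i_m$, and the
transition maps are induced by the inclusions.

For a simplicial object $X_\bullet$ in diagrams or algebras, let
$|X_\bullet|$ be its objectwise diagonal. We call an augmented simplicial
algebra $X_\bullet\to X$ \emph{degreewise split} if, for each $m$, the
augmented simplicial $\T_m$--algebra $(X_\bullet)_m\to X_m$ has extra
degeneracies which are homomorphisms. We use the same term for diagrams,
with natural transformations in place of homomorphisms. In either case
$|X_\bullet|\to X$ is an objectwise weak equivalence, because a map of
bisimplicial sets which is a weak equivalence in each row is one on
diagonals. No compatibility between different values of $m$ is needed. The
property is preserved by taking the coproduct with a fixed object.

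For an algebra $A$, the functor $F_AL=A\amalg FL$ is left adjoint to the
forgetful functor on algebras under $A$. Let $M_A=UF_A$ be the associated
monad. An algebra $B$ under $A$ has the standard resolution
$R^A_\bullet B\to B$, with $R^A_nB=F_AM_A^nUB$. We omit $A$ from the
notation when it is the initial algebra.

\begin{lemma}\label{split}
\begin{enumerate}
\item Let $L\to L'$ be a monomorphism in $\SSets^S$ and let $FL\to B$ be a
map of algebras. The two-sided bar construction
\[ [n]\longmapsto B\amalg F(L^{\amalg n}\amalg L'), \]
augmented to $B\amalg_{FL}FL'$, is degreewise split. The same holds for
diagrams, with $G$ in place of $F$.
\item Let $(A^i)$ be the stages of a relative cell complex with source $A$.
Each $R^A_\bullet A^i\to A^i$ is degreewise split. For a limit ordinal
$\lambda$, so is the augmented simplicial algebra
\[ \colim_{i<\lambda}R^A_\bullet A^i
   =F_A\Bigl(\colim_{i<\lambda}M_A^\bullet UA^i\Bigr)
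   \longrightarrow A^\lambda . \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In degree $m$ we have the coproduct of $F_m(L'_m\setminus L_m)$ with the
bar construction for $L'=L$. The latter has its usual extra degeneracies.

(2) Work in degree $m$, and use $F_A$ and $M_A$ also for the corresponding
functors on $S$--indexed sets. By \eqref{degfree}, the $n$th term of the
resolution of $A^i_m$ is $F_AM_A^{n+1}N^i_m$, for $n\geq-1$. Extra
degeneracies are obtained by applying $F_AM_A^{n+1}$ to the unit
$N^i_m\to M_AN^i_m$. They are homomorphisms, natural in $N^i_m$, so they
pass to the colimit over $i$.
\end{proof}

\section{Model category structures}

We give $\Diag$ the projective model structure, which is left proper,
combinatorial and simplicial \cite[A.3.3]{htt}. Its generating cofibrations
are the maps $\partial\Delta[n]\times D_\au\to\Delta[n]\times D_\au$. Let
$\LDiag$ be its left Bousfield localization at the maps $p_\au$
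\cite[A.3.7.3]{htt}. The fibrant objects of $\LDiag$ are the homotopy
algebras which are objectwise Kan complexes. Objectwise weak equivalences
are local equivalences, and a local equivalence between homotopy algebras
is an objectwise weak equivalence. A map $f$ of algebras is called a local
equivalence if $Jf$ is one. In particular, a map of Kan algebras is a local
equivalence if and only if it is a sortwise weak equivalence.

\begin{lemma}\label{closure}
Local equivalences of diagrams are preserved by coproducts, filtered
colimits, diagonals of simplicial objects, pushouts of spans in which one
leg is a monomorphism, and products with a simplicial set.
\end{lemma}

\begin{proof}
Each of the first four colimits is computed objectwise and is a homotopy
colimit of simplicial sets. It is therefore a homotopy colimit of diagrams.
Homotopy function complexes into a local object take homotopy colimits to
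homotopy limits, which proves the claim in these cases. A product with a
simplicial set is a diagonal of coproducts.
\end{proof}

We next construct the model category which replaces $\Alg$.

\begin{definition}
A \emph{filled algebra} is an algebra $B$ with a chosen extension to
$\Delta[n]$ of every horn $\Lambda^k[n]\to B(T_\alpha)$, for $\alpha\in S$,
$n\geq1$ and $0\leq k\leq n$. A map of filled algebras is a map of algebras
which preserves the chosen extensions. We denote the forgetful functor by
$V\colon\Fill\to\Alg$.
\end{definition}

The category $\Fill$ is the category of models of a small limit sketch, so
it is locally presentable \cite[1.52]{ar}.

\begin{lemma}\label{E}
The functor $V$ has a left adjoint $E$, and each unit map $A\to VEA$ is an
anodyne relative cell complex.
\end{lemma}

\begin{proof}
Put $A^0=A$. Form $A^{i+1}$ from $A^i$ by freely attaching a filler to each
horn in a sort of $A^i$ which does not come from an earlier stage. Take
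colimits at limit ordinals, and stop at $A^\kappa$.

We claim that for $j\leq i$ each map $A^j_m\to A^i_m$ has a retraction. We
use induction on $i$. By \eqref{degfree} it suffices to show that whenever
a generator of sort $\alpha$ is added between stages $j$ and $i$, the set
$A^j_m(T_\alpha)$ is nonempty. Such a generator comes from a horn in
$A^l(T_\alpha)$ for some $j\leq l<i$. Horns are nonempty, so
$A^l_m(T_\alpha)$ is nonempty, and we apply the retraction
$A^l_m\to A^j_m$.

Thus the transition maps are injective. Since $U$ preserves
$\kappa$--filtered colimits, every horn in $A^\kappa$ appears at a unique
first stage $i<\kappa$, and has a designated filler at stage $i+1$. This
makes $A^\kappa$ a filled algebra. By induction on the stages, a map
$A\to VB$ has a unique extension to $A^\kappa$ which preserves fillers.
\end{proof}

We use Kan's transfer theorem \cite[11.3.2]{hirsch} in the following form.
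Suppose that a locally presentable category has a right adjoint functor to
$\SSets^S$. Suppose also that this functor sends every transfinite
composite of pushouts of free maps on horn inclusions to a weak
equivalence. Then it creates the weak equivalences and fibrations of a
combinatorial model structure.

\begin{prop}\label{fillmodel}
There is a combinatorial model structure on $\Fill$ with sortwise weak
equivalences and fibrations, in which every object is fibrant. The adjoint
pair $EK\colon\LDiag\rightleftarrows\Fill:\!JV$ is a Quillen pair.
\end{prop}

\begin{proof}
For a filled algebra $B$, consider the maps of algebras
\[ B\longrightarrow B^{\Delta[1]}\longrightarrow B\times B. \]
The first is a monomorphism and a sortwise weak equivalence, and the second
is a sortwise fibration. If a horn in $B^{\Delta[1]}$ comes from $B$, give
it the filler chosen in $B$. Give any other horn a filler which lifts the
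chosen filler of its image in $B\times B$. Both maps are then maps of
filled algebras.

Let $j\colon B'\to B$ be a transfinite composite of pushouts of free maps
on horn inclusions in $\Fill$. It has the left lifting property with
respect to sortwise fibrations. Lifting against $B'\to\ast$ gives a
retraction $r$ of $j$. Lifting against $B^{\Delta[1]}\to B\times B$ gives a
simplicial homotopy between $jr$ and the identity. So $j$ is a sortwise weak
equivalence, and the transfer theorem applies.

The functor $JV$ takes fibrations and acyclic fibrations to objectwise
ones, so the pair is Quillen for the projective structure. The maps $p_\au$
have cofibrant source and target and are inverted by $K$. Hence the pair is
also Quillen for the localization \cite[3.3.18]{hirsch}.
\end{proof}

\section{Rigidification of algebras over infinitary theories}\label{s:rigid}

The main step toward Theorem~\ref{main} is to show that $J$ takes the
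colimits used to build a cellular algebra to homotopy colimits in $\LDiag$.
These colimits are usually not computed objectwise, even when they are
colimits of chains. We begin with free algebras.

\begin{lemma}\label{free}
For every $L\in\SSets^S$, the map $GL\to JFL$ is a local equivalence.
Consequently $F$ takes weak equivalences to local equivalences.
\end{lemma}

\begin{proof}
Suppose first that $L$ is discrete with fewer than $\kappa$ elements, whose
sorts form the family $\au$. Then $FL=D_\au$ and the map is $p_\au$. A
general discrete $L$ is the $\kappa$--filtered union of such subobjects.
Both $G$ and $JF$ preserve this colimit, so Lemma~\ref{closure} applies.
For arbitrary $L$, the map is the diagonal of the maps $GL_n\to JFL_n$,
because $(FL)_m=F_m(L_m)$, and we use Lemma~\ref{closure} again. The last
statement follows since $G$ takes weak equivalences to objectwise ones.
\end{proof}

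\begin{lemma}\label{pushout}
Let $C$ be cellular, let $L\to L'$ be a monomorphism in $\SSets^S$, and let
$L\to UC$ be any map. Then
\[ JC\amalg_{GL}GL'\longrightarrow J(C\amalg_{FL}FL') \]
is a local equivalence.
\end{lemma}

\begin{proof}
First let $L=\emptyset$. By Lemma~\ref{split}(2), the resolution
$R_\bullet C\to C$ is degreewise split, and so is
$R_\bullet C\amalg FL'\to C\amalg FL'$. Our map is therefore objectwise
weakly equivalent to the diagonal of the maps
\[ JR_nC\amalg GL'\longrightarrow J(R_nC\amalg FL'). \]
Write $R_nC=FP$. In the sequence
\[ GP\amalg GL'\longrightarrow JFP\amalg GL'\longrightarrow JF(P\amalg L'), \]
the first map and the composite are local equivalences by
Lemma~\ref{free}. So the second map is one too, and
Lemma~\ref{closure} finishes this case.

For general $L$, Lemma~\ref{split}(1) shows that our map is objectwise
weakly equivalent to the diagonal of the maps
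\[ JC\amalg G(L^{\amalg n}\amalg L')\longrightarrow
   J\bigl(C\amalg F(L^{\amalg n}\amalg L')\bigr). \]
These are local equivalences by the first case.
\end{proof}

\begin{lemma}\label{chain}
Let $(C^i)$ be the stages of a cellular algebra, and let $\lambda$ be a
limit ordinal. Then $\colim_{i<\lambda}JC^i\to JC^\lambda$ is a local
equivalence.
\end{lemma}

\begin{proof}
Put $P^i_n=M^nUC^i$ and $P_n=\colim_{i<\lambda}P^i_n$. By
Lemma~\ref{split}(2), and since filtered colimits of simplicial sets
preserve weak equivalences, our map is objectwise weakly equivalent to the
diagonal of the maps
\[ \colim_{i<\lambda}JFP^i_n\longrightarrow JFP_n . \]
The source and the target each receive a local equivalence from
$\colim_iGP^i_n=GP_n$, compatibly, by Lemmas \ref{free} and~\ref{closure}.
Hence these maps are local equivalences, and so is their diagonal.
\end{proof}

\begin{prop}\label{anodyne}
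An anodyne relative cell complex with cellular source is a local
equivalence.
\end{prop}

\begin{proof}
We use induction on the stages, all of which are cellular. At a successor
stage, $JC\to JC\amalg_{GL}GL'$ is an objectwise weak equivalence, and we
compose it with the map of Lemma~\ref{pushout}. At a limit stage we use
Lemmas \ref{closure} and~\ref{chain}.
\end{proof}

Let $QX\to X$ be the functorial projective cofibrant replacement given by
the small object argument. Thus $QX$ is built from the empty diagram by
attaching generating cofibrations.

\begin{prop}\label{unit}
If $X$ is a cofibrant diagram, then $X\to JKX$ is a local equivalence. If
$X$ is built by attaching generating cofibrations, then $KX$ is cellular.
\end{prop}

\begin{proof}
By passing to retracts, it suffices to consider diagrams built by attaching
generating cofibrations one at a time. We use induction. The case of the
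empty diagram is Lemma~\ref{free}, and limit stages follow from Lemmas
\ref{closure} and~\ref{chain}.

Suppose that the statement holds for $X$, and that $X'$ is obtained by
attaching $\Delta[n]\times D_\au$ along $\partial\Delta[n]\times D_\au$. Let
$L\to L'$ be the coproduct over $i$ of copies of
$\partial\Delta[n]\to\Delta[n]$ placed in sort $\alpha_i$. Restricting the
attaching map along $p_\au$ gives a diagram $X''=X\amalg_{GL}GL'$ and a map
$X''\to X'$. This map is a local equivalence by Lemma~\ref{closure}, and
$K$ inverts it. Thus $KX'=KX\amalg_{FL}FL'$ is cellular. Both maps in
\[ X''\longrightarrow JKX\amalg_{GL}GL'\longrightarrow JKX' \]
are local equivalences, by Lemmas \ref{closure} and~\ref{pushout}
respectively. Hence $X'\to JKX'$ is a local equivalence.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Define $\Gamma=VEKQ\colon\Diag\to\Kan$. By Lemma~\ref{E} and Propositions
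\ref{anodyne} and~\ref{unit}, we have natural local equivalences
\begin{equation}\label{zigzag}
 X\longleftarrow QX\longrightarrow JKQX\longrightarrow J\Gamma X .
\end{equation}
If $X$ is a homotopy algebra, then so are $QX$ and $J\Gamma X$. The maps
$X\leftarrow QX\to J\Gamma X$ are then objectwise weak equivalences, which
proves (1).

For (2), note that $\Gamma$ preserves local equivalences, by
\eqref{zigzag}. For an algebra $A$, the adjoint of $QJA\to JA$ is a local
equivalence by two-out-of-three. So we have natural local equivalences
\[ A\longleftarrow KQJA\longrightarrow\Gamma JA . \]
Factor $KQJA\to A\times\Gamma JA$ functorially as an anodyne relative cell
complex $KQJA\to A'$ followed by a sortwise fibration. By
Proposition~\ref{anodyne}, the maps $A\leftarrow A'\to\Gamma JA$ are natural
local equivalences, and $A'$ is Kan whenever $A$ is. Natural weak
equivalences become natural equivalences after localization. Hence $\Gamma$
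induces an inverse to the inclusion of $\Kan$ into $\Diag$, and $\Gamma J$
induces an inverse to its inclusion into $\Alg$.

For (3), we apply the criterion of \cite[1.3.16]{hovey} to the Quillen pair
of Proposition~\ref{fillmodel}. A Quillen pair is a Quillen equivalence if
the right adjoint reflects weak equivalences between fibrant objects and
the derived unit is a weak equivalence on cofibrant objects. The functor
$JV$ reflects weak equivalences because filled algebras are Kan. All filled
algebras are fibrant, so the derived unit is $X\to JVEKX$. This is a local
equivalence for $X$ of the form $QX'$ by \eqref{zigzag}, and every
cofibrant diagram is a retract of one of these.
\end{proof}

Write $\Ho(\Alg)$ for the category obtained from $\Alg$ by inverting the
local equivalences. Its morphisms can be computed by strict maps.

\begin{cor}\label{maps}
Let $C$ be a cellular algebra and $Y$ a Kan algebra. Then $\Map(C,Y)$ is a
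Kan complex, the map $\pi_0\Map(C,Y)\to\Ho(\Alg)(C,Y)$ is a bijection, and
$\Map(C,Y)$ maps by a weak equivalence to the homotopy function complex
$\Map(QJC,JY)$.
\end{cor}

\begin{proof}
The maps $Y^{\Delta[n]}\to Y^{\Lambda^k[n]}$ are sortwise acyclic
fibrations. Maps from $C$ lift along them, so $\Map(C,Y)$ is Kan.

Choose fillers on $Y$. The filled algebra $EC$ is cofibrant, and
$Y^{\Delta[1]}$ is a path object for $Y$ by the proof of
Proposition~\ref{fillmodel}. So the morphisms $EC\to Y$ in the homotopy
category of $\Fill$ form the set $\pi_0\Map(C,Y)$. By Theorem~\ref{main},
$V$ induces an equivalence of homotopy categories, and $C\to VEC$ is a
local equivalence. This proves the second claim.

Finally, $\Map(QJC,JY)=\Map(KQJC,Y)$, and $KQJC\to C$ is a local
equivalence of cellular algebras. Apply the second claim to the Kan
algebras $Y^L$ for all simplicial sets $L$. It shows that
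$\Map(C,Y)\to\Map(KQJC,Y)$ induces a bijection on homotopy classes of maps
from every $L$, so it is a homotopy equivalence.
\end{proof}

To treat theories with unbounded arities, we take $\kappa$ to be strongly
inaccessible and regard it as the size of the universe. Call a set or
simplicial set \emph{$\kappa$--small} if it has fewer than $\kappa$
elements. Suppose that $S$ and all the simplicial sets
$\T(T_\au,T_\beta)$ are $\kappa$--small. In the discrete case, $\T$ is then
the theory of an arbitrary monad on $S$--indexed $\kappa$--small sets. The
construction $E$ need not preserve $\kappa$--smallness, so a further
argument is required.

\begin{theorem}\label{unbounded}
Under these assumptions, consider the simplicial category of cellular Kan
algebras with $\kappa$--small sorts. The functor $J$ identifies its coherent
nerve with the $\infty$--category of homotopy algebras whose values are
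weakly equivalent to $\kappa$--small simplicial sets.
\end{theorem}

\begin{proof}
The comparison is fully faithful by Corollary~\ref{maps}. By
Theorem~\ref{main}(1), it remains to consider a Kan algebra $A$ whose sorts
have $\kappa$--small homotopy sets and groups, and to find a sortwise weak
equivalence $f\colon C\to A$ with $C$ cellular, Kan and $\kappa$--small.

Let $C^{-1}$ be the initial algebra. Given $f\colon C^{n-1}\to A$, consider
each sort $\alpha$, each map $b\colon\partial\Delta[n]\to C^{n-1}(T_\alpha)$,
and each homotopy class, relative to $\partial\Delta[n]$, of extensions of
$fb$ to $\Delta[n]$. For each such triple, attach an $n$--cell along $b$ and
send it to a representative of the class. Call the result $C^n$. Fewer than
$\kappa$ cells are attached, and free $\T_m$--algebras on $\kappa$--small
sets have $\kappa$--small sorts. So $C^n$ has $\kappa$--small sorts by
\eqref{degfree}.

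The map $C^{n-1}\to C^n$ is an isomorphism in degrees below $n$. Hence
$C=\colim_nC^n$ has $\kappa$--small sorts, and it has the following
property.
\begin{itemize}
\item[$(*)$] Given $b\colon\partial\Delta[n]\to C(T_\alpha)$ and an
extension $\tau$ of $fb$ to $\Delta[n]$, there is an extension of $b$ whose
image is homotopic to $\tau$ relative to $\partial\Delta[n]$.
\end{itemize}
Given a horn $\Lambda^k[n]\to C(T_\alpha)$, fill its image in $A(T_\alpha)$
by a simplex $\tau$. Applying $(*)$ to $d_k\tau$ extends the horn to a map
$b$ on $\partial\Delta[n]$ such that $fb$ is homotopic to the boundary of
$\tau$. Then $fb$ extends over $\Delta[n]$, and so does $b$, by $(*)$. Thus
$C$ is Kan. Property $(*)$ now says that $f$ is surjective and injective on
components and on all homotopy groups.
\end{proof}

\section{Quillen's model structure on strict algebras}

Proposition~\ref{anodyne} applies only to cellular algebras. A model
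structure on all of $\Alg$ requires control of anodyne extensions of
arbitrary algebras, and this is what the condition in
Theorem~\ref{criterion} supplies.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Assume (1). Then $F$ is left Quillen, so $L\mapsto A\amalg FL$ takes acyclic
cofibrations to acyclic cofibrations. Every object of $\SSets^S$ is
cofibrant, so (2) follows from Ken Brown's lemma \cite[1.1.12]{hovey}.

Assume (2). By the transfer theorem, it suffices to show that an anodyne
relative cell complex $A\to A^\lambda$ is a sortwise weak equivalence. We
use induction on its stages.

A successor step has the form $B\to B\amalg_{FL}FL'$. By
Lemma~\ref{split}(1), applied to $L\to L$ and to $L\to L'$, it is objectwise
weakly equivalent to the diagonal of the maps
\[ B\amalg F(L^{\amalg n}\amalg L)\longrightarrow
   B\amalg F(L^{\amalg n}\amalg L'). \]
These are sortwise weak equivalences by (2) for the algebra $B$.

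Now let $\lambda$ be a limit ordinal, and suppose that $UA\to UA^i$ is a
weak equivalence for all $i<\lambda$. By (2), the monad $M_A$ preserves weak
equivalences. So
\[ M_A^nUA\longrightarrow\colim_{i<\lambda}M_A^nUA^i \]
is a weak equivalence for every $n$. Applying $F_A$ and using (2) once more,
we see that $R^A_nA\to\colim_{i<\lambda}R^A_nA^i$ is a sortwise weak
equivalence. By Lemma~\ref{split}(2), the diagonal of these maps is
objectwise weakly equivalent to $A\to A^\lambda$. This proves (1).

If $\T$ is discrete, then $A\amalg FL$ is the diagonal of
$[n]\mapsto A_n\amalg FL$. So (2) for discrete algebras implies (2) for all
algebras.

Finally, suppose that the conditions hold. For any algebra $A$, choose
functorially a sortwise acyclic fibration $C\to A$ with $C$ cellular. The
maps $A\leftarrow C\to VEC$ are both sortwise weak equivalences and local
equivalences. These two classes agree on Kan algebras, so they agree
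everywhere. The pair $(K,J)$ is Quillen by the last paragraph of the proof
of Proposition~\ref{fillmodel}. Since $J$ preserves and reflects weak
equivalences, Proposition~\ref{unit} shows that it is a Quillen equivalence.
\end{proof}

For finitary discrete theories and for discrete Mal'cev theories, condition
(1) holds by Quillen's theorem. So Theorem~\ref{criterion} contains
Theorem~\ref{old} and its Mal'cev analogue. The condition fails in very
simple cases.

\begin{example}
Let $\T$ have one sort, one operation of arity $\omega$, and no equations.
Then $UFL$ is a coproduct of powers of $L$, indexed by well-founded trees,
and one summand is $L^\omega$. By \eqref{xy}, the map $UFH\to UF\Delta[0]$
is not injective on components. So the sortwise model structure does not
exist, although Theorem~\ref{main} applies.
\end{example}

One might try to avoid the difficulty by using topological spaces, where
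every object is fibrant. However, rigidification itself then fails.

\begin{example}
Consider two sorts $Z$ and $O$, and an operation $f\colon Z^\omega\to O$
whose value is unchanged when finitely many inputs are changed. In a
topological algebra, any $a\in Z^\omega$ is a limit of finite modifications
of any $b\in Z^\omega$. So $f(a)$ lies in the closure of $\{f(b)\}$, and the
two points are joined by a path. Thus $f$ is constant on path components.
The discrete algebra in which $Z=\{0,1\}$ and $O$ is the set of sequences
modulo finite changes does not have this property. It is therefore not
weakly equivalent to the singular complex of any topological algebra.
\end{example}

\section{A theory with no suitable model structure}

We now prove Theorem~\ref{counter}. Let $\T$ be the discrete
$\omega_1$--ary theory, in the sense of Example~\ref{variety}, with five
sorts $w,z,o,p,q$, constants $u,v$ of sort $w$, a constant $z_0$ of sort
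$z$, and one operation $\varphi\colon w\times z^\omega\to o$. The equations
are the following.
\begin{itemize}
\item $\varphi(u,a)=\varphi(v,a)$ for all $a$ in $z^\omega$.
\item In the presence of a variable of sort $p$, any two elements of sort
$w$ are equal, and any two elements of sort $z$ are equal.
\item The same holds in the presence of a variable of sort $q$.
\end{itemize}
The sorts $p$ and $q$ are needed only for part (2) of the theorem, where
they force certain algebras to be fibrant.

For an algebra $B$, write $W_B$, $Z_B$ and $O_B$ for its first three sorts.
Call $B$ \emph{plain} if its sorts $p$ and $q$ are empty. If $B$ is not
plain, then $W_B=Z_B=\Delta[0]$. A plain algebra is a triple $(W,Z,O)$ with
vertices $u,v\in W$ and $z_0\in Z$ and a map
\[ \overline\varphi\colon\overline W\times Z^\omega\longrightarrow O, \]
where $\overline W$ is obtained from $W$ by identifying $u$ and $v$. Let
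$I_B\subseteq O_B$ be the image of $\varphi$, which is nonempty, and define
\[ h(B)=H_2(O_B,I_B;\Q). \]

The free algebra on sets $N_w,N_z,N_o$ of generators of the first three
sorts is the plain algebra with
\[ W=N_w\amalg\{u,v\},\qquad Z=N_z\amalg\{z_0\},\qquad
   O=N_o\amalg(\overline W\times Z^\omega). \]
Hence, by \eqref{degfree}, in a plain cellular algebra we have $u\neq v$
and the map $\overline\varphi$ is injective.

The obstruction arises as follows. If $u=v$ in $B$, then a resolution of
$B$ contains an edge from $u$ to $v$. For each $a\in Z_B^\omega$, the
operation $\varphi$ turns this edge into a loop, and the loop bounds a disk
because it collapses in $B$. We record the class of this disk.

\begin{lemma}\label{classes}
Let $\pi\colon C\to B$ be a sortwise acyclic fibration, and suppose that
$u=v$ in $B$. There is a function
\[ s_\pi\colon\pi_0(Z_B^\omega)\longrightarrow h(C), \]
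natural for commutative squares between such maps $\pi$. The class
$s_\pi(a)$ is represented by a relative cycle lying over the vertex
$\varphi(u,a)$ of $O_B$. If $C$ is plain and cellular, then $s_\pi(a)\neq0$
for every $a$.
\end{lemma}

\begin{proof}
Let $S^1=\Delta[1]/\partial\Delta[1]$, and let $D^2$ be the cone on $S^1$.
Given a simplicial set $X$ and a map $a\colon X\to Z_B^\omega$, a
\emph{lift} of $a$ consists of the following three maps.
\begin{enumerate}
\item A map $\widetilde a\colon X\to Z_C^\omega$ over $a$.
\item A homotopy $e\colon X\times\Delta[1]\to W_C$ from the constant map $u$
to the constant map $v$, lying over the constant map $u=v$ in $W_B$.
\item A map $\sigma\colon X\times D^2\to O_C$, lying over the composite of
the projection to $X$ with $\varphi(u,a)$, whose restriction to
$X\times S^1$ is induced by $\varphi(e,\widetilde a)$.
\end{enumerate}
The map $\varphi(e,\widetilde a)$ descends to $X\times S^1$ by the first
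equation of the theory, and it takes values in $I_C$. The map $\pi$ is an
acyclic fibration on $Z^\omega$, on $W$ and on $O$. Choosing the three maps
in turn, we see that a lift given on a simplicial subset of $X$ extends to
all of $X$.

For a vertex $a$, choose a lift, and let $s_\pi(a)$ be the image under
$\sigma$ of the standard generator of $H_2(D^2,S^1;\Q)$. Extending lifts
from $\partial\Delta[1]$ to $\Delta[1]$ shows that this class is independent
of the lift and depends only on the component of $a$. A commutative square
carries lifts to lifts, which gives naturality.

If $C$ is plain and cellular, then $I_C\cong\overline W_C\times Z_C^\omega$.
The boundary of $s_\pi(a)$ in $H_1(I_C;\Q)$ projects to the class of the
edge $e$ in
\[ H_1(\overline W_C;\Q)\cong H_1(W_C,\{u,v\};\Q). \]
This class is nonzero, because its boundary is $v-u$ and $u\neq v$.
\end{proof}

Let $A$ be the plain algebra $(\Delta[0],H,H^\omega)$, with $z_0=0$ and with
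$\overline\varphi$ the identity. Recall the vertices $x,y$ of $H^\omega$
from \eqref{xy}.

\begin{lemma}\label{obstruction}
Consider a commutative square of algebras
\[ \begin{array}{ccc}
 C&\longrightarrow&C'\\[2pt]
 {\scriptstyle\pi}\big\downarrow\phantom{\scriptstyle\pi}&&
 \phantom{\scriptstyle\pi'}\big\downarrow{\scriptstyle\pi'}\\[2pt]
 A&\longrightarrow&B
\end{array} \]
in which $\pi$ and $\pi'$ are sortwise acyclic fibrations. Suppose that
$s_\pi(x)\neq0$, and that the images of $x$ and $y$ lie in the same
component of $Z_B^\omega$. Then $h(C)\to h(C')$ is not injective.
\end{lemma}

\begin{proof}
The pair $(O_C,I_C)$ is the disjoint union of its parts over the components
of $O_A=H^\omega$, so $h(C)$ is a direct sum indexed by these components.
The classes $s_\pi(x)$ and $s_\pi(y)$ lie in different summands. The first
is nonzero, so they are distinct. We have $u=v$ in $B$, since this holds in
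$A$. By Lemma~\ref{classes}, the two classes have the same image in
$h(C')$.
\end{proof}

We will detect $h$ by mapping into algebras $Y$ with $W_Y=Z_Y=\Delta[0]$.
For such a $Y$, the image of $\varphi$ is a base point of $O_Y$. A map
$C\to Y$ consists of a pointed map $O_C/I_C\to O_Y$ together with arbitrary
maps on the sorts $p$ and $q$. If $O_Y$ is a Kan complex of type
$K(\Q,2)$, then the pointed homotopy classes of maps $O_C/I_C\to O_Y$ form
the dual vector space of $h(C)$.

\begin{proof}[Proof of Theorem~\ref{counter}\textup{(1)}]
Suppose that such a model structure exists, and let $A\to B$ be a fibrant
replacement in it. Its homotopy category is $\Ho(\Alg)$. Products of
fibrant objects are products in the homotopy category \cite[1.3.11]{hovey},
so $B^\omega$ is the countable power of $B$ in $\Ho(\Alg)$.

We claim that $x$ and $y$ have images in the same component of
$Z_B^\omega$. This is clear if $B$ is not plain, so assume that it is.
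Regard $\Delta[0]$ and $H$ as concentrated in sort $z$. The two images
determine maps $\xi,\eta\colon F\Delta[0]\to B^\omega$. Their $n$th
coordinates factor through $FH\to B$, by means of the vertices $0$ and $n$.
These two maps $F\Delta[0]\to FH$ are sections of $FH\to F\Delta[0]$, which
is a local equivalence by Lemma~\ref{free}. So they agree in $\Ho(\Alg)$,
and therefore $\xi=\eta$ in $\Ho(\Alg)$. Compose $\xi$ and $\eta$ with the
evident map from $B^\omega$ to the discrete plain algebra
\[ \bigl(\Delta[0],\ \pi_0(Z_B^\omega),\ \Delta[0]\bigr). \]
By Corollary~\ref{maps} the composites are simplicially homotopic, and
hence equal. This proves the claim.

Now choose functorial cellular replacements $\pi\colon C\to A$ and
$\pi'\colon C'\to B$ by sortwise acyclic fibrations. Then $C$ is plain, so
$s_\pi(x)\neq0$, and $C\to C'$ is a local equivalence. Let $Y$ be the Kan
algebra with $O_Y=K(\Q,2)$ and with all other sorts equal to $\Delta[0]$. By
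Corollary~\ref{maps}, the map $\pi_0\Map(C',Y)\to\pi_0\Map(C,Y)$ is a
bijection. It is the dual of $h(C)\to h(C')$, which is therefore an
isomorphism. This contradicts Lemma~\ref{obstruction}.
\end{proof}

In the second part we know nothing in advance about the weak equivalences
between non-fibrant algebras. We have to extract the invariance of $h$ from
the Quillen equivalence alone.

\begin{proof}[Proof of Theorem~\ref{counter}\textup{(2)}]
Suppose that $\mathcal M$ is a model structure on $\Alg$ for which $(K,J)$
is a Quillen equivalence. In this proof the words fibrant and cofibrant,
applied to algebras, refer to $\mathcal M$.

The functor $F=KG$ is left Quillen. So cellular algebras are cofibrant,
anodyne relative cell complexes are acyclic cofibrations in $\mathcal M$,
and fibrations and acyclic fibrations in $\mathcal M$ are sortwise such.
Fibrant algebras are Kan, and $\mathcal M$--equivalences between them are
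sortwise weak equivalences. Since the derived functor of $J$ is essentially
surjective, every homotopy algebra is objectwise weakly equivalent to a
fibrant algebra.

\smallskip
\emph{Step 1: the plain algebra $\one=(\Delta[0],\Delta[0],\Delta[0])$ is
fibrant.}
Let $\one_p$ be the algebra whose sort $q$ is empty and whose other sorts
are $\Delta[0]$. Choose a fibrant algebra $Y$ objectwise weakly equivalent
to it. The sort $q$ of $Y$ is empty, so there is a map $Y\to\one_p$. The
sort $p$ of $Y$ is nonempty, so $W_Y=Z_Y=\Delta[0]$, and a vertex of sort
$p$ defines a map $\one_p\to Y$. Thus $\one_p$ is a retract of $Y$, and it
is fibrant. The same holds for the analogous algebra $\one_q$, and hence for
$\one=\one_p\times\one_q$.

An algebra is plain exactly when it maps to $\one$. It follows that an
acyclic cofibration with plain source has plain target.

\smallskip
\emph{Step 2: $h$ inverts $\mathcal M$--equivalences between plain cofibrant
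algebras.}
Choose a fibrant algebra $Y$ which is objectwise weakly equivalent to the
Kan algebra with sort $o$ equal to $K(\Q,2)$ and all other sorts equal to
$\Delta[0]$. Choose a path object $Y\to Y'\to Y\times Y$ in $\mathcal M$.
Neither $Y$ nor $Y'$ is plain, so their sorts $w$ and $z$ are $\Delta[0]$.
Moreover, $O_Y\to O_{Y'}\to O_Y\times O_Y$ is a weak equivalence followed by
a fibration, so it is a path object in pointed simplicial sets.

For plain $C$, maps from $C$ to $Y$ or $Y'$ are just pointed maps from
$O_C/I_C$ to $O_Y$ or $O_{Y'}$. If $C$ is also cofibrant, the morphisms
$C\to Y$ in the homotopy category of $\mathcal M$ are therefore the pointed
homotopy classes of maps $O_C/I_C\to O_Y$. They form the dual of $h(C)$,
naturally in $C$, which proves the claim.

\smallskip
\emph{Step 3: there is an acyclic fibration $\pi_2\colon C_2\to\one$ in
$\mathcal M$ for which $s_{\pi_2}\neq0$.}
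The map $KQJ\one\to\one$ is a local equivalence. It is also an
$\mathcal M$--equivalence, because $\one$ is fibrant and $(K,J)$ is a
Quillen equivalence. Put $C_1=\Gamma J\one$, and extend this map along the
anodyne relative cell complex $KQJ\one\to C_1$. The result
$\pi_1\colon C_1\to\one$ is again both a local equivalence and an
$\mathcal M$--equivalence. Since $C_1$ is Kan, its first three sorts are
contractible Kan complexes, so $\pi_1$ is a sortwise acyclic fibration.
Since $C_1$ is plain and cellular, $s_{\pi_1}\neq0$ by Lemma~\ref{classes}.

Factor $\pi_1$ in $\mathcal M$ as a cofibration $C_1\to C_2$ followed by an
acyclic fibration $\pi_2$. Then $C_1\to C_2$ is an
$\mathcal M$--equivalence between plain cofibrant algebras. By Step~2 and
naturality, $s_{\pi_2}\neq0$.

\smallskip
\emph{Step 4: the contradiction.}
Let $\pi\colon C\to A$ be an acyclic fibration in $\mathcal M$ with $C$
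cofibrant. The map $C\to\one$ lifts to $C_2$, and the lift carries
$s_\pi(x)$ to the nonzero class of Step~3. So $s_\pi(x)\neq0$.

Let $A\to B$ be an acyclic cofibration with $B$ fibrant. By Step~1, $B$ is
plain. Since $Z_B$ is a Kan complex, each coordinate of the image of $x$ is
joined by a single edge to the corresponding coordinate of the image of
$y$. So the two images lie in the same component of $Z_B^\omega$.

Factor $C\to B$ in $\mathcal M$ as a cofibration $C\to C'$ followed by an
acyclic fibration $C'\to B$. Then $C\to C'$ is an $\mathcal M$--equivalence
between plain cofibrant algebras. By Step~2, the map $h(C)\to h(C')$ is an
isomorphism. This contradicts Lemma~\ref{obstruction}.
\end{proof}

Thus strict algebras model homotopy algebras for every theory, but a
Quillen equivalence through $J$ need not exist. For theories which fail the
condition of Theorem~\ref{criterion}, we have not determined exactly when
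some other model structure on $\Alg$ gives one.

\end{document}
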